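\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathtools,amssymb,amsthm,titlesec}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}[.]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\e}{\mathbf e}
\newcommand{\n}{\mathrm n}
\newcommand{\KM}{\mathrm{KM}}
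\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\title{\large An elementary proof of the diagonal restriction theorem for toric cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a rational quadratic space of even dimension and signature $(p,q)$, where $p\geq q>0$. Branchereau proved that the Kudla--Millson lift of a compact toric cycle is cuspidal and arises by restricting a Hilbert modular form of parallel weight one to the diagonal. We give a short proof. The lift, the intersection numbers with special cycles and the Hilbert modular form are all computed by the degree of one explicit map $\R^q\to\R^q$. Modularity follows from Poisson summation.
\end{abstract}

\tableofcontents

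\section{Introduction}

\subsection{Geodesics and forms of weight one}
Two geodesics $\gamma_1,\gamma_2$ on a modular curve, at least one of them closed, give a sequence of intersection numbers $\langle\gamma_1,T_n\gamma_2\rangle$. When $\gamma_1$ joins $0$ to $\infty$, Darmon--Pozzi--Vonk \cite{DPV} identified sums of these numbers with the coefficients of a Hilbert--Eisenstein series of weight one, restricted to the diagonal. For two closed geodesics attached to the same real quadratic field, Darmon--Harris--Rotger--Venkatesh \cite{DHRV} obtained products of two theta series of weight one instead.

Branchereau \cite{BrEis,Br} explained both results by regarding $\gamma_1\times\gamma_2$ as the orbit of a torus in $\SO(2,2)$, and he treated compact orbits in all signatures of even dimension. The purpose of this note is to give a simpler proof of that general theorem.

\subsection{Main result}
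Let $V$ be a non-degenerate quadratic space over $\Q$ of dimension $2d$ and signature $(p,q)$, with $p\geq q>0$. We write $(\,,)$ for the bilinear form, $Q(v)=\frac12(v,v)$ and $\e(x)=e^{2\pi ix}$. Let $\D^+$ be one component of the space of oriented negative $q$-planes in $V_\R$. Fix $\varphi\in\Scal(V_{\A_f})$, invariant under a compact open subgroup $K_f\subset\SO_V(\A_f)$, and put
\[
Y=\SO_V(\Q)^+\backslash\,\D^+\times\SO_V(\A_f)/K_f .
\]
If there is torsion, we treat $Y$ as an orbifold. For $Q(v)>0$ let $\D_v^+=\{z\in\D^+ : z\perp v\}$. The special cycles, indexed by $n\in\Q_{>0}$, and the Kudla--Millson theta series are given on $\D^+\times\{h\}$ by
\begin{equation}\label{defs}
C_n(\varphi)=\sum_{Q(v)=n}\varphi(h^{-1}v)\,\D_v^+,\qquad
\Theta_\varphi(\tau)=\sum_{v\in V}\varphi(h^{-1}v)\,\varphi^0(\sqrt y\,v)\,\e(Q(v)\tau).
\end{equation}
Here $\tau\in\HH$ has imaginary part $y$, and $\varphi^0(v)=e^{2\pi Q(v)}\varphi_{\KM}(v)$, where $\varphi_{\KM}$ is the $q$-form recalled in \eqref{howe}. Let $\Gamma'_\Q$ be the intersection of $\SL_2(\Q)$ with a compact open subgroup of $\SL_2(\A_f)$ that fixes $\varphi$ in the Weil representation.

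Let $T\subset\SO_V$ be a maximal $\Q$-torus, anisotropic over $\Q$ and of real rank $q$. It preserves a flat $\D_T^+\simeq\R^q$ in $\D^+$, which we orient. For a compact open subgroup $K_{T,f}$ of $T(\A_f)$ contained in $K_f$, put
\[
X=(T(\Q)^+\cap K_{T,f})\backslash\D_T^+,\qquad \Ccal_T=T(\Q)^+\backslash T(\A_f)/K_{T,f},
\]
where $T(\Q)^+=T(\Q)\cap T(\R)^+$. The manifold $X$ is compact and the group $\Ccal_T$ is finite. A class $I\in\Ccal_T$ with representative $t_I$ gives the cycle $C_{T,I}\colon X\to Y$, $z\mapsto[z,t_I]$. For a function $\chi\colon\Ccal_T\to\C$ we set $C_\chi=\sum_I\chi(I)C_{T,I}$.

Finally, let $F$ be the set of self-adjoint endomorphisms of $V$ that commute with $T$. We shall see that it is a product $F_1\times\dots\times F_r$ of totally real fields, of total degree $d$.

\begin{thm}[{Branchereau \cite[Theorems 1.1, 1.2 and 3.4]{Br}}]\label{main}
There is a holomorphic Hilbert modular form $\vartheta$ of parallel weight one, for a congruence subgroup of $\SL_2(F)$, such that
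\begin{equation}\label{maineq}
\int_{C_\chi}\Theta_\varphi(\tau)=\sum_{n\in\Q_{>0}}\langle C_\chi,C_n(\varphi)\rangle\,\e(n\tau)=\vartheta(\tau,\dots,\tau).
\end{equation}
This function is a cusp form of weight $d$ for $\Gamma'_\Q$. The form $\vartheta$ is a finite sum of products of Hilbert modular forms of parallel weight one over $F_1,\dots,F_r$.
\end{thm}

In \cite{Br} the function $\chi$ comes from an odd character of finite order. We do not need this assumption.

\subsection{Comparison with earlier proofs}
The proof in \cite{Br} first identifies $V$ with an \'etale algebra with involution, equipped with a trace form. It then applies the theory of Kudla and Millson \cite{KM86,KM90} twice, over $\Q$ and over $F$. The two lifts are compared by a seesaw, using the functoriality of $\varphi_{\KM}$ from \cite{BrMQ}, and cuspidality is deduced from a Bessel integral. Damm-Johnsen \cite{DJ} has since used the same method for geodesics on Shimura curves.

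We attach to each $v\in V$ a map $u_v\colon\D_T^+\to\R^q$ whose coordinates have the shape $A\sinh s+B\cosh s$. Its degree $\epsilon(v)\in\{0,\pm1\}$ can be read off at once (Lemma \ref{degree}). Pulling back a Gaussian by $u_v$ computes the lift, and pulling back a bump form computes the intersection numbers. Both give the same series, which is visibly holomorphic and has no constant term.

This one lemma replaces the theorems of Kudla and Millson (the Thom property and holomorphy in cohomology) and the Bessel integral. Of $\varphi_{\KM}$ we use only the definition, and a decomposition of $V_\R$ into planes replaces the description of $V$ by an algebra with involution. The outside inputs are the compactness of $X$, the basic properties of Thom classes, and Poisson summation. The Weil representation enters only because it defines $\Gamma'_\Q$.

Several of the ideas are not new. The form $\vartheta$ and its kernel are those of \cite{Br}, and integrating such a kernel modulo units goes back to Hecke \cite{He}. That $\varphi^0$ is the pullback of a Gaussian Thom form on all of $\D^+$ is the main result of \cite{BrMQ}. We need it only on a flat, where it is immediate. For a similar description on hyperbolic space see \cite[\S3]{Ch}. Products of signs appear as intersection numbers with cubes in Funke--Kudla \cite{FK}, and with products of geodesics in \cite[Corollary 1.3]{DJ}. We obtain the $F$-valued quadratic form by trace duality, as in \cite[\S3.1]{DJ}. The reduction of the level to a Gauss sum is the method of Hecke and Schoeneberg \cite{He,Sch}; see also \cite{Ei} for totally real fields.

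\section{Maximal tori and totally real algebras}

Until \S\ref{end} we also allow $q=0$, in which case the flat is a point. This is needed only for the last assertion of the theorem.

\subsection{Decomposition into planes}
We begin with the structure of $T$ over $\R$.

\begin{lem}\label{planes}
There is an orthogonal decomposition $V_\R=P_1\oplus\dots\oplus P_d$ into planes, hyperbolic for $j\leq q$ and positive definite for $j>q$, such that $T_\R=\prod_j\SO(P_j)$. Moreover, $F\otimes\R=\R^d$ consists of the endomorphisms that are scalar on each $P_j$.
\end{lem}

\begin{proof}
Let $A$ be the maximal split subtorus of $T_\R$, which has dimension $q$. Order its character group and write $V_\R=W_+\oplus W_0\oplus W_-$ according to the sign of the weights. The space $W_+$ is totally isotropic, so $\dim W_+\leq q$. As $W_-$ is dual to $W_+$, the action of $A$ on $W_+$ is faithful, so it has at least $q$ distinct weights. Thus $W_+$ is a sum of $q$ lines of distinct weights. Together with the opposite lines they span $T$-stable orthogonal hyperbolic planes $P_1,\dots,P_q$.

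The orthogonal complement $W_0$ is positive definite of even dimension. A torus acting on it by rotations preserves a decomposition into orthogonal planes. Hence $T_\R\subset\prod_j\SO(P_j)$, with equality because both are tori of dimension $d$.

This torus has distinct weights on the $2d$ isotropic lines of the planes $P_j\otimes\C$. An endomorphism commuting with it therefore preserves each line. It is self-adjoint exactly when its two eigenvalues on each plane agree. The conditions defining $F$ are linear over $\Q$, so this describes $F\otimes\R$.
\end{proof}

It follows that $F$ is a product of totally real fields. Write $b_j\in\R$ for the scalar by which $b\in F$ acts on $P_j$, and $v_j\in P_j$ for the components of $v\in V$. Put
\[
Q_b(v)=\tfrac12(bv,v)=\sum_jb_jQ(v_j)\in\Q .
\]
The trace form of $F$ is non-degenerate, so there is a unique $\nu(v)\in F$ with $Q_b(v)=\Tr(b\,\nu(v))$ for all $b$. Its components are $\nu(v)_j=Q(v_j)$.

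\subsection{The flat}
For $j\leq q$ choose an orthogonal basis $e_j,f_j$ of $P_j$ with $(e_j,e_j)=1$ and $(f_j,f_j)=-1$. For $s\in\R^q$ let $a_s\in T(\R)^+$ act trivially on the definite planes, and on the others by
\[
a_se_j=e_j\cosh s_j+f_j\sinh s_j,\qquad a_sf_j=e_j\sinh s_j+f_j\cosh s_j .
\]
The flat $\D_T^+$ consists of the $q$-planes $z_s$ with oriented basis $a_sf_1,\dots,a_sf_q$. We choose the signs of the $f_j$ so that $z_0\in\D^+$, and those of the $e_j$ so that $ds=ds_1\wedge\dots\wedge ds_q$ is positive.

An arithmetic subgroup of a $\Q$-anisotropic torus is cocompact in the real points \cite[Theorem 4.11]{PR}. Hence $T(\Q)^+\cap K_{T,f}$ acts on $\D_T^+=\R^q$ through a full lattice of translations. Lifting a basis of this lattice, we get a subgroup $\Lambda\simeq\Z^q$ of $T(\Q)^+\cap K_{T,f}$ with $X=\Lambda\backslash\R^q$. Since $K_{T,f}$ is compact, every $\Lambda$-orbit in $V$ lies in a lattice.

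\begin{lem}\label{aniso}
If $v\in V$ and $Q(v_j)=0$, then $v_j=0$.
\end{lem}

\begin{proof}
Let $w$ be the sum of all the components $v_j$ with $Q(v_j)=0$. It is rational, being the image of $v$ under the idempotent of $F$ that generates the annihilator of $\nu(v)$. We have $w_j=0$ for $j>q$, and $a_sw_j=e^{\pm s_j}w_j$ for $j\leq q$. A full lattice meets every open orthant of $\R^q$, so some $\lambda\in\Lambda$ satisfies $\lambda^kw\to0$ as $k\to\infty$. These vectors lie in a lattice, so $w=0$.
\end{proof}

\section{Periods and intersection numbers}

\subsection{A degree computation}
For $v\in V$ and $j\leq q$ consider the functions $x_j=(v,a_se_j)$ and $u_j=(v,a_sf_j)$ on the flat. They satisfy
\begin{equation}\label{xu}
u_j=(v,e_j)\sinh s_j+(v,f_j)\cosh s_j,\qquad du_j=x_j\,ds_j,\qquad x_j^2-u_j^2=2Q(v_j).
\end{equation}
Let $u_v=(u_1,\dots,u_q)\colon\R^q\to\R^q$, and put
\[
\epsilon(v)=\begin{cases}\prod_{j\leq q}\sgn(v,e_j)&\text{if }Q(v_j)>0\text{ for all }j\leq q,\\ 0&\text{otherwise.}\end{cases}
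\]

\begin{lem}\label{degree}
Let $\rho=\rho_1(t_1)dt_1\wedge\dots\wedge\rho_q(t_q)dt_q$, where each $\rho_j$ is a Schwartz function of integral $1$. Then $\int_{\R^q}u_v^*\rho=\epsilon(v)$ for all $v\in V$. Moreover, let $\gamma\colon V\to\C$ be $\Lambda$-invariant, and suppose that $\sum_v|\gamma(v)u_v^*\rho|$ converges locally uniformly. Then
\begin{equation}\label{unfold}
\int_X\sum_{v\in V}\gamma(v)\,u_v^*\rho=\sum_{v\in\Lambda\backslash V}\epsilon(v)\gamma(v),
\end{equation}
and the right-hand side converges absolutely.
\end{lem}

\begin{proof}
The first integral is the product over $j$ of $\int_{u_j(-\infty)}^{u_j(+\infty)}\rho_j(t)\,dt$. If $Q(v_j)>0$, then $|(v,e_j)|>|(v,f_j)|$. The two limits are opposite infinities, and the factor is $\sgn(v,e_j)$. If $Q(v_j)<0$, the limits are equal and the factor is $0$. If $Q(v_j)=0$, then $u_j=0$ by Lemma \ref{aniso}, and the factor is again $0$.

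For \eqref{unfold}, note that $u_{\lambda v}(\lambda z)=u_v(z)$ for $\lambda\in\Lambda$. A vector with $v_j=0$ for some $j\leq q$ contributes to neither side. On the other vectors $\Lambda$ acts freely, so the sum over an orbit unfolds $X$ to $\R^q$. Since $X$ is compact, the same unfolding with absolute values gives a finite result, which justifies the interchange.
\end{proof}

\subsection{The Kudla--Millson form on the flat}
Extend $e_1,\dots,e_q$ to an orthonormal basis $e_1,\dots,e_p$ of $z_0^\perp$, and use the coordinates $x_\alpha=(v,e_\alpha)$, $u_j=(v,f_j)$ on $V_\R$. The tangent space of $\D^+$ at $z_0$ is $\operatorname{Hom}(z_0,z_0^\perp)$. Let $\omega_{\alpha j}$ be the linear form $M\mapsto(Mf_j,e_\alpha)$ on it. By definition \cite{KM86}, $\varphi_{\KM}$ is the $\SO_V(\R)^+$-equivariant form whose value at $z_0$ is
\begin{equation}\label{howe}
2^{-q/2}\bigwedge_{j=1}^q\Bigl(\sum_{\alpha=1}^p\omega_{\alpha j}\Bigl(x_\alpha-\frac1{2\pi}\frac{\partial}{\partial x_\alpha}\Bigr)\Bigr)\,e^{-\pi(x_1^2+\dots+x_p^2+u_1^2+\dots+u_q^2)} .
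\end{equation}
The constant is normalised as in \cite{Br}. On the flat, $\omega_{\alpha j}$ restricts to $ds_j$ if $\alpha=j$ and to $0$ otherwise. So only one term survives, and in it the $j$-th operator multiplies the Gaussian by $2x_j$. By \eqref{xu},
\begin{equation}\label{restr}
\varphi^0(v)|_{\D_T^+}=\bigwedge_{j\leq q}\sqrt2\,e^{-2\pi u_j^2}\,du_j .
\end{equation}
We have checked this at $s=0$, and it holds for all $s$ by equivariance.

Now give each plane its own variable. For $\tau=(\tau_j)\in\HH^d$, with imaginary parts $y_j$, put
\begin{equation}\label{Phi}
\Phi_\tau(v)=\e\Bigl(\sum_{j=1}^dQ(v_j)\tau_j\Bigr)\bigwedge_{j\leq q}\sqrt{2y_j}\,e^{-2\pi y_ju_j^2}\,du_j .
\end{equation}
By \eqref{xu} we can also write
\begin{equation}\label{gauss}
\Phi_\tau(v)=\prod_{j\leq q}\sqrt{2y_j}\,x_j\,e^{\pi i(\tau_jx_j^2-\bar\tau_ju_j^2)}\prod_{j>q}e^{\pi i\tau_j(v_j,v_j)}\;ds .
\end{equation}
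Thus $\Phi_\tau(v)$ has Gaussian decay in $v\in V_\R$, locally uniformly in $(\tau,s)$.

Restriction to $V$ identifies $\Scal(V_{\A_f})$ with the space $\Scal$ of functions on $V$ that are supported in a lattice and periodic under a lattice. For $\psi\in\Scal$ let $\theta_\psi(\tau)=\sum_{v\in V}\psi(v)\Phi_\tau(v)$, a $q$-form on the flat. If $\psi$ is $\Lambda$-invariant, Lemma \ref{degree} with $\rho_j(t)=\sqrt{2y_j}\,e^{-2\pi y_jt^2}$ gives
\begin{equation}\label{hecke}
\vartheta_\psi(\tau)\coloneqq\int_X\theta_\psi(\tau)=\sum_{v\in\Lambda\backslash V}\epsilon(v)\,\psi(v)\,\e\Bigl(\sum_j\nu(v)_j\tau_j\Bigr).
\end{equation}
The series converges absolutely for every $\tau$, and its nonzero terms satisfy
\begin{equation}\label{pos}
\nu(v)_j>0\quad(j\leq q),\qquad \nu(v)_j\geq0\quad(j>q).
\end{equation}
Hence it converges locally uniformly, and $\vartheta_\psi$ is holomorphic on $\HH^d$.

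\subsection{The generating series}
Let $\varphi_\chi(v)=\sum_I\chi(I)\varphi(t_I^{-1}v)$. This function is $\Lambda$-invariant, because $T$ is commutative and $\Lambda\subset K_f$.

\begin{prop}\label{identity}
The identities \eqref{maineq} hold with $\vartheta=\vartheta_{\varphi_\chi}$.
\end{prop}

\begin{proof}
By linearity we may consider a single cycle $C_{T,I}$ and the function $\psi=\varphi(t_I^{-1}\,\cdot\,)$. By \eqref{defs}, \eqref{restr} and \eqref{Phi}, the pullback of $\Theta_\varphi(\tau)$ to $X$ is $\theta_\psi(\tau,\dots,\tau)$. Its integral is $\vartheta_\psi(\tau,\dots,\tau)$. In view of \eqref{hecke} and \eqref{pos}, it remains to prove that for $n>0$
\begin{equation}\label{int}
\langle C_{T,I},C_n(\varphi)\rangle=\sum_{v\in\Lambda\backslash V,\ Q(v)=n}\epsilon(v)\psi(v).
\end{equation}

Consider the oriented Euclidean bundle on $Y$ whose fibre at $z$ is the dual space $z^*$. Over $\D^+$, the section $\sigma_v(z)=(v,\cdot)|_z$ vanishes transversally along $\D_v^+$ and gives it its usual co-orientation. Let $U$ be a Thom form supported in the unit disc bundle. The pullback of a Thom form by a transverse section is Poincar\'e dual to the zero locus \cite[\S\S6, 12]{BT}. So the left-hand side of \eqref{int} is
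\[
\int_X\sum_{Q(v)=n}\psi(v)\,\sigma_v^*U .
\]
The sum is locally finite, since the positive definite majorant at $z$ takes the value $2n+2|\sigma_v(z)|^2$ on $v$.

Over $X$ the frame $(a_sf_j)$ trivialises the bundle, and $\sigma_v$ becomes $u_v$. Take $\rho$ as in Lemma \ref{degree}, with compact support. Then $U$ and $\rho$ are closed compactly supported forms on $X\times\R^q$ with integral $1$ on the fibres. By the Thom isomorphism \cite[Theorem 6.17]{BT}, we have $U-\rho=d\mu$ with $\mu$ compactly supported. The sum $\sum_{Q(v)=n}\psi(v)\sigma_v^*\mu$ is again locally finite and descends to $X$. By Stokes' theorem we may therefore replace $U$ by $\rho$, and \eqref{int} follows from \eqref{unfold}.
\end{proof}

\section{Modularity}

\subsection{Poisson summation}
For $g=\left(\begin{smallmatrix}a&b\\c&m\end{smallmatrix}\right)\in\SL_2(F)$ put $(f|g)(\tau)=\prod_j(c_j\tau_j+m_j)^{-1}f(g\tau)$. Write
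\[
\n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \bar\n(c)=S\,\n(-c)\,S^{-1}=\begin{pmatrix}1&0\\c&1\end{pmatrix}.
\]
As $F$ is a product of fields, $S$ and the $\n(b)$ generate $\SL_2(F)$. Give $V_\R$ its self-dual measure and put $\hat f(w)=\int f(v)\e(-(v,w))\,dv$. If $\psi\in\Scal$ is periodic under a lattice $L$, let $\hat\psi\in\Scal$ be the function supported on the dual lattice $L^\vee$ and given there by
\[
\hat\psi(w)=\vol(V_\R/L)^{-1}\sum_{v\in V/L}\psi(v)\,\e(-(v,w)).
\]
It does not depend on $L$. Poisson summation reads $\sum_V\psi\hat f=\sum_V\hat\psi f$.

\begin{lem}\label{gens}
For $\psi\in\Scal$ and $b\in F$ we have $\theta_\psi|\n(b)=\theta_{\e(Q_b)\psi}$ and $\theta_\psi|S=i^{q-d}\,\theta_{\hat\psi}$.
\end{lem}

\begin{proof}
The first formula is clear from \eqref{Phi}. For the second, apply to \eqref{gauss} the formula
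\[
\int_\R e^{\pi i\tau x^2}\e(-xt)\,dx=(-i\tau)^{-1/2}e^{-\pi it^2/\tau}
\]
and its derivative in $t$, which shows that a factor $x$ on the left produces a factor $t/\tau$ on the right. The Fourier transform thus replaces $\tau_j$ by $-1/\tau_j$ in each plane, up to a constant. For a definite plane the constant is $i/\tau_j$. For a hyperbolic plane it is $1/\tau_j$, because $(-i\tau_j)^{-1/2}(i\bar\tau_j)^{-1/2}\sqrt{y_j}=\sqrt{\operatorname{Im}(-1/\tau_j)}$. Hence $\Phi|S=i^{q-d}\hat\Phi$, and Poisson summation gives the result.
\end{proof}

\subsection{The level}
Let $\Ocal$ be the maximal order of $F$, and let $\Gamma(N)\subset\SL_2(\Ocal)$ be the principal congruence subgroup of level $N$. The next lemma also follows from the general theory of Weil \cite{We}. We give a direct proof, in which no Gauss sum has to be evaluated.

\begin{lem}\label{level}
For every $\psi\in\Scal$, the form $\theta_\psi$ is fixed by a principal congruence subgroup.
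\end{lem}

\begin{proof}
Choose a rational element $J$ of the Lie algebra of $T$ that is nonzero on every $P_j$. By Lemma \ref{planes} it is skew-adjoint, it commutes with $F$, and $\delta=J^2$ lies in $F^\times$. Scale $J$ so that $\delta\in\Ocal$.

Let $L$ be a sufficiently divisible multiple of an $\Ocal[J]$-stable lattice in $V$. Then $Q_b(L)\subset\Z$ for all $b\in\Ocal$, and $\psi$ is $L$-periodic and supported in $L^\vee$. By linearity we may assume that $\psi$ is the characteristic function of $\xi+L$, with $\xi\in L^\vee$. Choose a positive integer $N\in2\delta\Ocal$ such that $NL^\vee\subset L$ and $Q_b(L^\vee)\subset\Z$ for all $b\in N\Ocal$. Both $\psi$ and $\hat\psi$ are supported in $L^\vee$. By Lemma \ref{gens}, $\theta_\psi$ is therefore fixed by $\n(N\Ocal)$ and $\bar\n(N\Ocal)$.

It is enough to show that, for $g=\left(\begin{smallmatrix}a&b\\c&m\end{smallmatrix}\right)\in\Gamma(N)$, \emph{the form $\theta_\psi|g$ depends only on $m$}. Indeed, any $g\in\Gamma(N^2)$ has the same lower right entry as $\bar\n\bigl(\frac{m-1}N\bigr)\n(N)$, which lies in $\Gamma(N)$ and fixes $\theta_\psi$.

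The entry $m$ is invertible in $F$ since $m\equiv1\pmod N$, and
\begin{equation}\label{bruhat}
gS=\n(b/m)\,\diag(m^{-1},m)\,S\,\n(-c/m).
\end{equation}
By Lemma \ref{gens} and the substitution $v\mapsto mv$ in \eqref{gauss}, the first two factors send $\theta_\psi$ to $\kappa(m)\theta_{\psi_1}$, where
\[
\kappa(m)=\prod_{j\leq q}|m_j|^{-1}\prod_{j>q}m_j^{-1},\qquad \psi_1(v)=\psi(mv)\,\e(Q_{bm}(v)).
\]
The function $\psi_1$ is $L$-periodic with support $\xi+m^{-1}L$. To compute $\hat\psi_1(w)$ for $w\in L^\vee$, note that $cw\in L$, and write $v=\xi+m^{-1}(x-cw)$ with $x\in L/mL$. Expanding and using $1+bc=am$, we find modulo $\Z$
\begin{align*}
Q_{bm}(v)-(v,w)&\equiv Q_{b/m}(x)-(ax,w)+Q_{ac+c/m}(w)-(\xi,w)\\
&\equiv Q_{b/m}(x)+Q_{c/m}(w)-(\xi,w).
\end{align*}
Hence $\e(-Q_{c/m})\hat\psi_1=G(b,m)\hat\psi$, where $G(b,m)=\sum_{x\in L/mL}\e(Q_{b/m}(x))$. Applying the last two factors of \eqref{bruhat} and then $S^{-1}$, we get
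\[
\theta_\psi|g=\kappa(m)\,G(b,m)\,\theta_\psi .
\]
Finally, $m$ is prime to $2\delta b$, so we can solve $k^2-\delta l^2\equiv b\pmod m$ with $k,l\in\Ocal$. This holds modulo each prime factor of $m$ by the pigeonhole principle, and the solutions lift by Hensel's lemma. The map $k+lJ$ permutes $L/mL$, since $(k-lJ)(k+lJ)\equiv b$. It also satisfies $Q_{1/m}((k+lJ)x)\equiv Q_{b/m}(x)$ modulo $\Z$. Thus $G(b,m)=G(1,m)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
We take $\vartheta=\vartheta_{\varphi_\chi}$, so that \eqref{maineq} holds by Proposition \ref{identity}.

Let $\psi\in\Scal$ be $\Lambda$-invariant. Integrating Lemma \ref{level} over $X$ shows that the holomorphic function $\vartheta_\psi$ has parallel weight one for a congruence subgroup. The two operations on $\psi$ in Lemma \ref{gens} preserve $\Lambda$-invariance. So for every $g\in\SL_2(F)$, the translate $\vartheta_\psi|g$ is again a series of the form \eqref{hecke}. By \eqref{pos}, $\vartheta_\psi$ is holomorphic at every cusp, and is therefore a Hilbert modular form. For $q>0$, \eqref{pos} also shows that all exponents of all translates have positive trace. Hence the diagonal restriction, which has weight $d$, vanishes at every cusp.

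On $\Scal$, the Weil representation $\omega$ is given on the generators of $\SL_2(\Q)$ by $\omega(\n(b)^{-1})\psi=\e(Q_b)\psi$ and $\omega(S^{-1})\psi=i^{q-d}\hat\psi$. Here $i^{q-d}=\e(\frac{q-p}8)$ is the product of the Weil indices at the finite places \cite{We}. So Lemma \ref{gens} says that $\theta_\psi|g=\theta_{\omega(g^{-1})\psi}$ for $g\in\SL_2(\Q)$. The group $\Gamma'_\Q$ fixes $\varphi$ and commutes with $T(\A_f)$. It therefore fixes $\varphi_\chi$ and $\vartheta$, and \eqref{maineq} is a cusp form for $\Gamma'_\Q$.

It remains to factor $\vartheta$. By Lemma \ref{planes}, $V$ is the orthogonal sum of the spaces $V_i=F_iV$, and $T=\prod T_i$ with $T_i\subset\SO_{V_i}$. Each pair $(V_i,T_i)$ satisfies our hypotheses, possibly with $q=0$. Let $K_i=K_{T,f}\cap T_i(\A_f)$ and let $X_i$ be the corresponding quotient of the flat of $T_i$. Then $\prod X_i\to X$ is a covering of finite degree $\ell$. As $\varphi_\chi$ is invariant under $\prod K_i$, it is a finite sum $\sum_\beta\psi^{\beta,1}\otimes\dots\otimes\psi^{\beta,r}$ with $\psi^{\beta,i}$ invariant under $K_i$. The kernel \eqref{gauss} is a product over the planes, so Fubini's theorem gives
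\[
\vartheta=\frac1\ell\sum_\beta\vartheta_{\psi^{\beta,1}}\cdots\vartheta_{\psi^{\beta,r}} .
\]
We have seen that $\vartheta_{\psi^{\beta,i}}$ is a Hilbert modular form of parallel weight one over $F_i$. This completes the proof.\qed

\begin{rmk}
Suppose that $K_{T,f}=\prod K_i$ and $\chi=\prod\chi_i$, and write $\varphi=\sum_\beta\bigotimes_i\varphi^{\beta,i}$ with $K_i$-invariant factors. Then $\ell=1$, and we can take $\psi^{\beta,i}=(\varphi^{\beta,i})_{\chi_i}$. This is the form in which the product formula is stated in \cite[Theorem 3.4]{Br}.
\end{rmk}

\end{document}
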